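# The Extent of the Periodicity Phenomenon for Attaching Maps of Suspended Two-Cell Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the homotopy fiber of the pinch map of $\Sigma C_f$, where $f\in\pi_{n+k}(S^n)$. Under restrictions on the prime and on $f$, Yang, Lei and Wu expressed the attaching map of the third cell of $F$ through a suspension of $f$, modulo an indeterminacy. We give an exact integral formula for every $f$, and then treat all the cells of $F$. Localized at a prime $p$, with $p\ne3$ if $nk$ is odd, every attaching map factors through a suspension of $f$ if and only if $\Sigma^{2n+k+2}(f\wedge 1_{C_f})$ is null. In the excluded case the factorization can fail already for the third cell.

## 1. Introduction

Let $f\in\pi_{n+k}(S^n)$ with $n\geq2$ and $k\geq0$, and assume $f\neq0$ if $k=0$. A standard route to the unstable homotopy groups of $\Sigma C_f$ is the fibration
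$$F\longrightarrow \Sigma C_f\xrightarrow{\ \text{pinch}\ }S^{n+k+2}.$$
See [8, 11, 13] for computations with fibers of pinch maps. Gray [3] showed that $F$ has one cell in each dimension
$$d_m=n+1+(m-1)(n+k+1),\qquad m\geq1.$$
Write $F^{(m)}$ for the skeleton with $m$ cells, and $\beta_m\in\pi_{d_m-1}(F^{(m-1)})$ for the attaching map of the $m$-th cell. How far a computation can go depends on what is known about these maps.

We call the $m$-th cell **periodic** if
$$\beta_m=\gamma_m\circ\Sigma^{d_{m-1}}f\quad\text{for some }\gamma_m\in\pi_{d_{m-1}+n}(F^{(m-1)}).$$
The second cell is periodic, because $\beta_2=[\iota,\Sigma f]=\pm[\iota,\iota]\circ\Sigma^{n+1}f$, where $\iota$ is the identity of $S^{n+1}$.

To describe the third cell, consider the fibration
$$G=S^{n+1}\cup e^{3n+k+2}\cup\cdots\xrightarrow{\ j_3\ }F^{(2)}\xrightarrow{\ q_2\ }S^{2n+k+2},$$
where $q_2$ is the pinch map. Yang, Lei and Wu [12, Theorem 1.1] work at $p=2$, or at $p\geq5$ with $n$ even and $k$ odd, and assume that $C_f$ has trivial mod $p$ cup products. The two-cell skeleton $G^{(2)}$ is then $S^{n+1}\vee S^{3n+k+2}$, and they prove
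$$\beta_3\equiv j_3j_4\circ\Sigma^{2n+k+2}f\pmod{I\circ\Sigma^{2n+k+2}f}.$$
Here $j_4$ includes the second sphere. The module $I$ is generated by the image of $\pi_{3n+k+2}(S^{n+1})$ and by lifts of generators of $q_{2*}\pi_{3n+k+2}(F^{(2)})$. They leave open the prime $3$ and the case of a nonzero cup product.

Our first result requires no localization and no hypothesis on $f$. The *degree* of a map $S^{3n+k+2}\to G$ means its degree on the second cell.

**Theorem 1.1 (The third cell; see Section 5).** *There is a map $j_4\colon S^{3n+k+2}\to G$ with the following properties.*

1. *If $n$ is even, then $j_4$ has degree $\pm1$ and $\beta_3=j_3j_4\circ\Sigma^{2n+k+2}f$.*
2. *If $n$ is odd and $k$ is even, then $j_4$ has degree $\pm3$ and $\beta_3=j_3j_4\circ\Sigma^{2n+k+2}f$.*
3. *If $n$ and $k$ are odd, then $j_4$ has degree $\pm3$ and $3\beta_3=j_3j_4\circ\Sigma^{2n+k+2}f$. Moreover $\beta_3=j_3\circ\tilde f$, where $\tilde f\in\pi_{3n+2k+2}(G^{(2)})$ pinches to $\pm\Sigma^{2n+k+2}f$.*

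Our main result concerns all the cells.

**Theorem 1.2 (Main Theorem; see Section 6).** *Localize at a prime $p$, and assume $p\neq3$ if $nk$ is odd. The following are equivalent:*

- *(a) every cell of $F$ after the first is periodic;*
- *(b) the fourth cell of $F$ is periodic;*
- *(c) $\Sigma^{2n+k+2}(f\wedge1_{C_f})$ is null-homotopic.*

*If $nk$ is even, the equivalence also holds integrally.*

*At any prime, if $f\wedge1_{C_f}$ is stably essential and $m\geq4$ is not exceptional, then the $m$-th cell is not periodic.*

Exceptional indices occur only when $p=3$ and $k$ is odd. They are the numbers $3^s$ if $n$ is even, and the numbers $2\cdot3^s$ if $n$ is odd.

For example, all cells are periodic when $p$ is odd and $k$ is even. When $p\geq5$, $k$ is odd and $f$ is stably essential, periodicity ends with the third cell. It also ends there at $p=2$ for the Hopf maps and their suspensions.

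**Theorem 1.3 (The prime 3; see Section 7).** *For $f=\alpha_1(3)\in\pi_6(S^3)$, the third cell of $F$ is not periodic at $3$.*

Thus the theorem of [12] does not extend to the prime $3$ in general, however much $I$ is enlarged.

**Remark 1.4 (The indeterminacy).** Localize at $p$, with $p\neq3$ if $n$ is odd. Our $j_4$ then splits $G^{(2)}$ as a wedge, and after rescaling it by a unit we have $\beta_3=j_3j_4\circ\Sigma^{2n+k+2}f$. The proof constructs $j_4$ from a null-homotopy of a multiple of $[[\iota,\iota],\iota]$. Any other wedge inclusion differs from a unit multiple of ours by an element of $\pi_{3n+k+2}(S^{n+1})$. So the congruence of [12] follows for every choice of inclusion, and the lifts can be deleted from $I$.

**Remark 1.5 (Earlier work and sources of the method).** The iterated commutators of Section 4 are relative Samelson products, in the manner of Cohen, Moore and Neisendorfer [2]. For odd-dimensional, odd-primary Moore spaces, their work already implies that all cells are periodic; see also Gray [4, §§3, 7]. Mukai [8] studied $\beta_3$ for mod $2$ Moore spaces through James's theorem on cup products, and we use his idea when $k=0$. Zhu and Jin [13] showed that each $\beta_m$ belongs to a higher Whitehead product.

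Splitting smash powers by permutations is a standard technique; see Wu [10], and Chen and Wu [1] for two-cell complexes. The map $f\wedge1_{C_f}$ was studied by Toda [9, Chapter III].

**Remark 1.6 (What is left open).** We do not decide the exceptional indices, nor characterize periodicity of the third cell when $p=3$ and $nk$ is odd. Condition (c) is stable for $k\leq4n-1$. If it fails for a map with $f\wedge1$ stably null, the fourth cell is not periodic, and we do not decide the later cells.

## 2. Conventions

### 2.1. Spaces and maps

Spaces are pointed and compactly generated. Put
$$C=C_f,\qquad \ell=n+k+1,\qquad N=3n+k+2,$$
and let $q\colon C\to S^\ell$ be the pinch map. The bottom cell inclusions are $j\colon S^{n+1}\to F^{(2)}$ and $j'\colon S^{n+1}\to G$, with $j=j_3j'$. We use without comment that right composition with a suspension is a homomorphism.

### 2.2. Localization and homology

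If $k=0$ and $p\nmid\deg f$, then $f$ is a $p$-local equivalence and Theorem 1.2 is trivial. So in $p$-local arguments with $k=0$ we assume $p\mid\deg f$.

The coefficient ring $R$ is $\mathbb Z$ or a quotient of $\mathbb Z$; when $k=0$ we require $\deg f=0$ in $R$. Then $\widetilde H_*(C;R)$ is free on classes $x,y$ of degrees $n,\ell$. Cells and homology classes of suspended smash powers of $C$ are written as words in $x$ and $y$. Brackets in the tensor algebra $T(x,y)$ are graded commutators.

## 3. Preliminary homotopy theory

### 3.1. Results of Gray, James and Hilton

**Proposition 3.1** (Gray [3]). *Let $g\colon S^b\to S^a$ with $b\geq a\geq3$. The fiber of the pinch map $C_g\to S^{b+1}$ has the form*
$$S^a\cup_{[\mathrm{id},g]}e^{a+b}\cup e^{a+2b}\cup\cdots,$$
*and its suspension is a wedge of spheres. The connecting homomorphism sends $\Sigma u$ to the image of $\pm g\circ u$.*

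**Proposition 3.2** (James [6, §3]). *Let $L=S^a\cup e^b$ with $b-2\geq a\geq3$, and let $\chi\in\pi_b(L,S^a)$ be the characteristic map. Then*
$$\pi_{a+b-1}(L,S^a)=\mathbb Z\{[\chi,\mathrm{id}]\}\oplus\chi_*\pi_{a+b-1}(D^b,S^{b-1}).$$
*If $u\in\pi_{a+b-1}(L)$ has coefficient $h$ on the relative Whitehead product $[\chi,\mathrm{id}]$, then in $L\cup_ue^{a+b}$ the cup product of the generators of degrees $a$ and $b$ is $\pm h$ times a generator.*

**Proposition 3.3** (see Hilton [5]). *The class $W=[[\iota,\iota],\iota]\in\pi_{3n+1}(S^{n+1})$ satisfies $3W=0$, and $W=0$ if $n$ is even.*

Let $\Lambda$ be the kernel of $q_{2*}\colon\pi_N(F^{(2)},S^{n+1})\to\pi_N(S^{d_2})$.

**Lemma 3.4.** *The group $\Lambda$ is infinite cyclic on $[\chi,\iota]$, and $j_3$ maps $\pi_N(G,S^{n+1})\cong H_N(G;\mathbb Z)$ isomorphically onto $\Lambda$.*

*Proof.* The pinch map kills $[\chi,\iota]$. By the Freudenthal theorem it is injective on the other summand in Proposition 3.2. Since $\pi_N(F^{(2)},G)\cong\pi_N(S^{d_2})$, the sequence of the triple $(F^{(2)},G,S^{n+1})$ shows that $\pi_N(G,S^{n+1})\cong\mathbb Z$ maps onto $\Lambda$. ∎

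### 3.2. A criterion for periodicity

**Lemma 3.5.** *Let $r\geq1$. Let $X$ be a simply connected CW complex with exactly one cell of dimension $r+\ell$, attached by $\alpha$.*

1. *If a cellular map $\Sigma^rC\to X$ has degree $u$ on that cell and restricts to $\gamma$ on the bottom sphere, then $u\alpha=\gamma\circ\Sigma^rf$.*
2. *Suppose $X$ is $p$-local and its cellular differential vanishes mod $p$. Then $\alpha$ has the form $\gamma\circ\Sigma^rf$ if and only if some map $\Sigma^rC\to X$ is nonzero on $H_{r+\ell}(-;\mathbb Z/p)$.*

*Proof.* In (1), the characteristic map of the top cell of $\Sigma^rC$ goes to $u$ times the characteristic map in $X$. Take boundaries. In (2), a factorization induces a map of mapping cones of degree one. The converse follows from (1) by dividing by the unit $u$. ∎

### 3.3. The smash square of $C$

For $r\geq n+1$ put $Z_r=S^r\wedge C\wedge C$. Let $S=S^{r+2n}$ be its bottom sphere, and write $Z_r=Z_r'\cup_\zeta e^{r+2\ell}$.

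Let $\tau$ interchange the two copies of $C$. It has degree $(-1)^n$ on $S$ and degree $(-1)^\ell$ on the top cell. In the group
$$\pi_{r+n+\ell}(Z_r',S)\cong\pi_{r+n+\ell}(Z_r'/S)\cong\mathbb Z\{xy,yx\},$$
put
$$w=xy+(-1)^\ell\tau_*(xy)=xy+(-1)^{(n+1)\ell}yx.$$
Then $\tau_*w=(-1)^\ell w$.

**Lemma 3.6.** *The image of $\zeta$ in $Z_r'/S$ is $\pm w\circ\Sigma^{r+\ell}f$. Hence $w$ extends to a cellular map $\lambda\colon\Sigma^{r+\ell}C\to Z_r/S$ of degree $\pm1$ on the top cell.*

*Proof.* The space $Z_r'/S$ is a wedge of two spheres of dimension at least $k+2$. So the image of $\zeta$ has the form $(xy)\circ f'+\tau_*(xy)\circ f''$. Collapsing the sphere $yx$ in $Z_r/S$ gives $S^r\wedge C\wedge S^\ell$, so $f'=\pm\Sigma^{r+\ell}f$. The relation $\tau\circ\zeta=(-1)^\ell\zeta$ gives $f''=(-1)^\ell f'$. ∎

**Lemma 3.7.** *Localize at $p$.*

1. *The map $\Sigma^r(f\wedge1_C)$ is null if and only if $\Sigma^r(q\wedge1_C)\colon Z_r\to\Sigma^{r+\ell}C$ has a right homotopy inverse $\Delta$.*
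2. *This holds if $\zeta=u\circ\Sigma^{r+\ell}f$ for some $u\in\pi_{r+n+\ell}(Z_r')$ of unit degree on the cell $yx$.*
3. *It holds if $p$ is odd and $k$ is even.*

*Proof.* (1) There is a cofiber sequence
$$\Sigma^{r+n+k}C\xrightarrow{\Sigma^r(f\wedge1)}\Sigma^{r+n}C\xrightarrow{\ i\ }Z_r\longrightarrow\Sigma^{r+\ell}C.$$
If the first map is null, $\Delta$ exists. If $\Delta$ exists, then $(i,\Delta)$ is a homology equivalence from the wedge to $Z_r$. So $i$ has a left inverse, and the first map is null.

(2) The class $u$ extends to a map $\Sigma^{r+\ell}C\to Z_r$ of degree one on the top cell. Its composite with $\Sigma^r(q\wedge1)$ has unit degree on both cells, so it is an equivalence.

(3) The self-map $1+(-1)^\ell\tau$ has degree $1+(-1)^{k+1}=0$ on $S$. It therefore factors through a map $Z_r/S\to Z_r$. Precompose this with $\lambda$ and follow it by $\Sigma^r(q\wedge1)$. The result multiplies both mod $p$ homology generators by $\pm2$, so it is an equivalence. ∎

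## 4. Commutators and the homology of the looped fiber

### 4.1. A group model

Choose a simplicial model of $(C,S^n)$, apply Milnor's free group construction [7], and realize. This gives a topological group $\Gamma\simeq\Omega\Sigma C$ containing $C$, and an extension
$$1\longrightarrow K\longrightarrow\Gamma\longrightarrow\Gamma/K\longrightarrow1,\qquad\Gamma/K\simeq\Omega S^{\ell+1},$$
induced by $q$. The subgroup $K_1\simeq\Omega S^{n+1}$ generated by $S^n$ lies in $K$. We identify $(BK,BK_1)$ with $(F,S^{n+1})$.

The holonomy $\mu\colon F\times\Gamma/K\to F$ makes $H_*(F;\mathbb Z)$ a module over $H_*(\Omega S^{\ell+1};\mathbb Z)=\mathbb Z[b]$. By the Wang sequence, multiplication by $b$ is an isomorphism $H_i(F)\to H_{i+\ell}(F)$ for $i\geq2$. We may therefore choose generators $a_m\in H_{d_m}(F;\mathbb Z)$ with $a_{m+1}=a_m\cdot b$.

Conjugation gives a basepoint-preserving action $\kappa\colon BK\times\Gamma\to BK$.

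**Lemma 4.1.**

1. *The map $\kappa$ is freely homotopic to $BK\times\Gamma\to BK\times\Gamma/K\xrightarrow{\mu}BK$.*
2. *The restriction $(BK,BK_1)\times K_1\to(BK,BK_1)$ of $\kappa$ is homotopic, through maps of pairs, to the projection.*

*Proof.* Use $E\Gamma=|\Gamma^{\bullet+1}|$, so that $BK=EK/K\simeq E\Gamma/K$. The two maps in (1) are induced by the maps $EK\times\Gamma\to E\Gamma$ given by $(e,g)\mapsto g^{-1}eg$ and $(e,g)\mapsto eg$. The standard prism homotopy joins them, and it descends to $K$-orbits because $K$ is normal. For $g\in K_1$ this homotopy preserves $EK$ and $EK_1$, and $eg$ lies in the orbit of $e$. ∎

### 4.2. Iterated commutators

For $\varphi\colon Y\to K$, let $\widehat\varphi\colon\Sigma Y\to BK$ be its adjoint. Define
$$\langle\varphi\rangle\colon Y\wedge C\to K,\qquad z\wedge g\longmapsto\varphi(z)^{-1}\cdot g^{-1}\varphi(z)g.$$
Adjunction takes pointwise products to sums, by a homotopy that is natural in the group. Hence, after pulling back to $\Sigma Y\wedge C_+$,
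$$\widehat{\langle\varphi\rangle}\simeq-\widehat\varphi\circ\mathrm{pr}+\kappa\circ(\widehat\varphi\wedge1).\tag{4.1}$$
On a subspace where both displayed factors of $\langle\varphi\rangle$ lie in $K_1$, the homotopy stays in $BK_1$.

By (4.1) and Lemma 4.1(1), every $u\in\widetilde H_*(\Sigma Y;R)$ satisfies
$$\widehat{\langle\varphi\rangle}_*(u\otimes x)=0,\qquad\widehat{\langle\varphi\rangle}_*(u\otimes y)=\pm\widehat\varphi_*(u)\cdot b.\tag{4.2}$$

Put $Y_m=S^n\wedge C^{\wedge(m-1)}$. Let $\varphi_1\colon S^n\to K$ be the inclusion, and set $\varphi_{m+1}=\langle\varphi_m\rangle$. By (4.2), $\widehat\varphi_{m*}$ sends $xy^{m-1}$ to $\pm a_m$ and all other words to zero.

### 4.3. Homology of the commutators

In this subsection $R$ is $\mathbb Z/p$, or $\mathbb Z$ if $k\geq1$. By the Bott–Samelson theorem, $H_*(\Gamma;R)=T(x,y)$ as an algebra. Let $\mathfrak a$ be the two-sided ideal generated by $x$. Put $t_1=x$ and $t_{m+1}=[t_m,y]$.

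**Lemma 4.2.** *The composite $Y_m\to K\subset\Gamma$ sends a word $xv_2\cdots v_m$ containing $s$ letters $x$ to $[\cdots[x,v_2],\dots,v_m]$ modulo $\mathfrak a^{s+1}$.*

*Proof.* Since $Y_m$ is a suspension, the image $t$ of each word is primitive. For primitive $t$ and for $v$ of positive degree, the commutator map sends $t\otimes v$ to
$$\sum(-1)^{|t||v'|}\,\overline{v'}\,t\,v'',$$
where $\sum v'\otimes v''$ is the coproduct of $v$ and the bar is the antipode.

For $v=x$ this is $[t,x]$. The reduced coproduct of $y$ is a multiple of $x\otimes x$. So for $v=y$ the sum is $[t,y]$ plus a linear combination of $x^2t$ and $xtx$. Now use induction on $m$. ∎

**Lemma 4.3.** *Suppose $z\in H_{d_m-1}(K;\mathbb Z/p)$ has nonzero homology suspension. Then its image in $T(x,y)$ is a nonzero multiple of $t_m$ modulo $\mathfrak a^2$.*

*Proof.* Let $Y=\bigvee_iY_i$. The map $\Sigma Y\to F$ is onto in homology. It is therefore onto on the $E^1$-terms $T(\Sigma^{-1}\widetilde H_*(-))$ of the cobar spectral sequences converging to loop space homology. The spectral sequence for $\Sigma Y$ collapses at $E^1$ by the Bott–Samelson theorem. Hence so does the one for $F$, and $H_*(\Omega\Sigma Y)\to H_*(K)$ is onto.

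Thus $H_*(K)$ is generated as an algebra by the images of words under the $\varphi_{i*}$. Decomposable classes, and images of words with at least two letters $x$, suspend to zero. They also map into $\mathfrak a^2$, by Lemma 4.2. Modulo such classes, $z$ must be a nonzero multiple of $\varphi_{m*}(xy^{m-1})$. Apply Lemma 4.2 to this word. ∎

## 5. The determination of the third attaching map

### 5.1. A table of notation

We work integrally in this section.

| Symbol | Description |
|---|---|
| $Z\supset Z'\supset S$ | $Z_{n+1}=\Sigma Y_3$, its skeleton $Z'_{n+1}$, and $S^{3n+1}$ |
| $\Phi$ | $\widehat\varphi_3\colon(Z,S)\to(F,S^{n+1})$ |
| $\omega$ | the Samelson square $S^{2n}\to K_1$, obtained by restricting $\varphi_2$ |
| $\rho_1,\ \rho_2$ | $\Phi_*(xy),\ \Phi_*(yx)\in\pi_N(F,S^{n+1})$ |

Samelson products are adjoint to Whitehead products up to sign. Hence $\widehat\omega=\pm[\iota,\iota]$ and $\Phi|_S=\pm W$.

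### 5.2. The two middle cells

**Lemma 5.1.** *Both $\rho_1$ and $\rho_2$ map to zero in $\pi_N(F/S^{n+1})$.*

*Proof.* The image of $\rho_1$ is the map $S^{2n+1}\wedge(C/S^n)\to BK/BK_1$ induced by $\widehat{\langle\omega\rangle}$. Since $C/S^n=C_+/S^n_+$, we may compute it from (4.1). The first term there has values in $BK_1$. The second induces a composite
$$S^{2n+1}\wedge S^\ell\xrightarrow{\widehat\omega\wedge1}BK_1\wedge S^\ell\longrightarrow BK/BK_1.$$
This is null, because Whitehead products suspend trivially.

Let $\bar\varphi_2\colon S^{d_2}\to BK/BK_1$ be induced by $\widehat\varphi_2$. The image of $\rho_2$ is a map $S^{d_2}\wedge S^n\to BK/BK_1$. By (4.1), its pullback to $S^{d_2}\wedge S^n_+$ is
$$-\bar\varphi_2\circ\mathrm{pr}+\bar\kappa\circ(\bar\varphi_2\wedge1),$$
where $\bar\kappa$ is conjugation by $S^n\subset K_1$ on $BK/BK_1$. By Lemma 4.1(2), $\bar\kappa$ is based homotopic to the projection, so this pullback is null. Finally, $S^{d_2}\wedge S^n_+\to S^{d_2}\wedge S^n$ has a right homotopy inverse. ∎

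If $k\geq1$, then $d_3\geq N+2$. We may then replace $F$ by $F^{(2)}$ in these groups, and Lemma 5.1 says that $\rho_1,\rho_2\in\Lambda$.

**Lemma 5.2.** *Let $k\geq1$. If $n$ is odd and $k$ is even, then $\Phi_*w$ is three times a generator of $\Lambda$. Otherwise it is a generator.*

*Proof.* Consider the homomorphism
$$h\colon\Lambda\subset\pi_{N-1}(K,K_1)\longrightarrow H_{N-1}(\Gamma,K_1;\mathbb Z)=\bigl(T(x,y)/T(x)\bigr)_{N-1}\longrightarrow\mathbb Z,$$
where the last arrow takes the coefficient of $xxy$. By Lemma 4.2, up to a common sign, $h(\rho_1)$ and $h(\rho_2)$ are the coefficients of $xxy$ in $[[x,x],y]$ and $[[x,y],x]$. Thus
$$h(\rho_1)=1-(-1)^n,\qquad h(\rho_2)=-(-1)^{n(n+\ell)}.$$
In particular $h$ is an isomorphism. Now $\Phi_*w=\rho_1+(-1)^{(n+1)\ell}\rho_2$. Its image under $h$ is $\pm1$ for even $n$, and $2+(-1)^\ell=2+(-1)^k$ for odd $n$. ∎

### 5.3. Proof of Theorem 1.1

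Using the suspension coordinate, define a self-map $\theta$ of the triple $(Z,Z',S)$ as follows.

| Case | $\theta$ | Degree on $S$ | Degree $\varepsilon$ on the top cell |
|---|---|---|---|
| $n$ even | $1$ | $1$ | $1$ |
| $n$ odd, $k$ even | $2-\tau$ | $3$ | $1$ |
| $n$ odd, $k$ odd | $3$ | $3$ | $3$ |

In each case $\theta_*w=\varepsilon w$. By Proposition 3.3, the restriction $\Phi\theta|_S\colon S\to S^{n+1}$ is null. A null-homotopy deforms $\Phi\theta$, through maps of pairs, to a map that factors through some $\bar\Phi\colon Z/S\to F$. Put
$$\psi=\bar\Phi\circ\lambda\colon\Sigma^{d_2}C\longrightarrow F.$$
Make $\psi$ cellular, and let $\gamma\in\pi_N(F^{(2)})$ be its restriction to the bottom sphere. By construction:

- $\psi_*$ sends the top class to $\pm\varepsilon a_3$ in homology with coefficients in $R$;
- the image of $\gamma$ in $\pi_N(F,S^{n+1})$ is $\varepsilon\,\Phi_*w$.

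**Case 1: $k\geq1$.** Take $R=\mathbb Z$. Lemma 3.5 gives $\varepsilon\beta_3=\pm\gamma\circ\Sigma^{d_2}f$. Lemma 5.1 gives $q_2\gamma=0$, so $\pm\gamma=j_3j_4$ for some $j_4\colon S^N\to G$. By Lemmas 3.4 and 5.2, $j_4$ has degree $\pm1$ for even $n$ and $\pm3$ for odd $n$.

Suppose that $nk$ is odd. By Lemma 3.4, $\rho_1$ and $\rho_2$ come from $\pi_N(G^{(2)},S^{n+1})$. Hence $\Phi|_{Z'}\colon Z'\to F^{(2)}$ is homotopic relative to $S$ to $j_3\Phi'$, for some $\Phi'\colon Z'\to G^{(2)}$. Since $\Phi$ has degree $\pm1$ on the top cell, $\beta_3=\pm j_3\Phi'\zeta$. By Lemmas 3.6 and 5.2, $\Phi'\zeta$ pinches to $\pm\Sigma^{d_2}f$. This proves the last assertion of the theorem.

**Case 2: $k=0$.** Here $\varepsilon=1$. Put $\delta=\deg f$ and take $R=\mathbb Z/\delta$. The degree of $\psi$ on the top cell is $\pm1+s\delta$ for some integer $s$. Lemma 3.5 gives $(\pm1+s\delta)\beta_3=\delta\gamma$. Hence
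$$\beta_3=\delta\gamma',\qquad\gamma'=\pm(\gamma-s\beta_3).$$
The class $q_2\beta_3$ lies in the stable range and $\Sigma F$ is a wedge of spheres, so $q_2\beta_3=0$. It follows that $\pi_N(S^{d_2})\to\pi_N(F/S^{n+1})$ is injective, and Lemma 5.1 gives $q_2\gamma=0$. Thus $\gamma'=j_3j_4$ for some $j_4$. It remains to find its degree $c$.

By Lemma 3.4 and Proposition 3.2, the dual classes satisfy
$$a_1^*a_2^*=\pm\delta c\,a_3^*.$$
The connecting map $\Omega S^{n+2}\to F$ is $\mathbb Z[b]$-linear in homology and sends $b$ to $\pm\delta a_1$. So it sends $b^m$ to $\pm\delta a_m$.

In $H^*(\Omega S^{n+2};\mathbb Z)$, the product of the generators of degrees $n+1$ and $2n+2$ is $c_0$ times a generator, where $c_0=3$ for odd $n$ and $c_0=1$ for even $n$. Pulling back the relation above gives $\delta^2c_0=\pm\delta^2c$. Hence $c=\pm c_0$. ∎

## 6. Proof of the main theorem

Localize at an arbitrary prime $p$. Homology has coefficients in $\mathbb Z/p$ unless stated otherwise. A $p$-local map $\Sigma^rC\to F$ has a unit multiple that is defined integrally, so the constructions of Section 4 apply to it.

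### 6.1. Passing from one cell to the next

**Proposition 6.1.** *Let $m\geq4$. If the $(m-1)$-th cell is periodic and $\Sigma^{d_{m-2}}(f\wedge1_C)$ is null, then the $m$-th cell is periodic.*

*Proof.* Put $r=d_{m-2}$. By Lemma 3.5 there is a map $\varphi\colon\Sigma^{r-1}C\to K$ whose adjoint sends the top class to a nonzero multiple of $a_{m-1}$. Take $\Delta$ from Lemma 3.7. By (4.2), the composite
$$\Sigma^{r+\ell}C\xrightarrow{\ \Delta\ }\Sigma^rC\wedge C\xrightarrow{\ \widehat{\langle\varphi\rangle}\ }F$$
sends the top class to a nonzero multiple of $a_m$. Apply Lemma 3.5 again. ∎

This also constructs $\gamma_m$ recursively. Up to a unit, it is the restriction of the displayed composite to the bottom sphere.

### 6.2. The coefficients of $t_m$

Write
$$t_m=\sum_{i=0}^{m-1}c_i\,y^ixy^{m-1-i},\qquad c_0=1.$$

**Lemma 6.2.** *Suppose $m\geq4$ is not exceptional, and that $p=2$ or $k$ is odd. Then there are distinct indices $i_1,i_2,i_3$ with $c_{i_1}+c_{i_2}+c_{i_3}\neq0$ in $\mathbb Z/p$.*

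*Proof.* Suppose all such sums vanish. Since $m\geq4$, comparing triples that share two indices shows that all $c_i$ are equal. Hence they all equal $1$, and $p=3$. So $k$ is odd and $\ell\equiv n\pmod2$. The polynomial $c(X)=\sum c_iX^i$ then satisfies
$$(1-X)c(X)=1-X^m\quad\text{in }\mathbb F_3[X].$$
Passing from $t_i$ to $t_{i+1}$ multiplies the coefficient polynomial by $1-(-1)^{|t_i|\ell}X$.

If $n$ is even, we get $(1-X)^m=1-X^m$, so $m$ is a power of $3$.

If $n$ is odd, the $m-1$ factors are alternately $1+X$ and $1-X$, starting with $1+X$. Evaluation at $X=-1$ shows that $m$ is even. Then $(1-X^2)^{m/2}=1-X^m$, so $m/2$ is a power of $3$.

In both cases $m$ is exceptional. ∎

### 6.3. The obstruction

**Proposition 6.3.** *Suppose $m\geq4$ is not exceptional and the $m$-th cell is periodic. Then $\Sigma^{d_{m-2}}(f\wedge1_C)$ is null. If $p$ and $k$ are odd, then $f$ itself is stably trivial.*

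*Proof.* For odd $p$ and even $k$, Lemma 3.7(3) applies. So assume that $p=2$ or $k$ is odd. Put $r=d_{m-2}$ and choose $i_1,i_2,i_3$ by Lemma 6.2. Number the factors of $C^{\wedge m}$ from $0$ to $m-1$.

**Step 1: a map into a smash power.** By Lemma 3.5 there is a map $\varphi\colon\Sigma^{r+\ell-1}C\to K$ whose top class has nonzero homology suspension. Form
$$\Psi\colon\Sigma^{r+\ell}C\xrightarrow{\Sigma\varphi}\Sigma K\longrightarrow\Sigma\Gamma\simeq\Sigma J(C)\longrightarrow\Sigma C^{\wedge m},$$
where $J(C)$ is the James construction and the last map is adjoint to the $m$-th James–Hopf invariant.

On $\Sigma C^{\times i}$, that last map is the sum of the suspended order-preserving projections to $C^{\wedge m}$. In homology it is therefore the projection of $T(x,y)$ onto words of length $m$. A word of length $m$ and degree $d_m-1$ contains exactly one $x$. By Lemma 4.3, $\Psi_*$ sends the top class to a nonzero multiple of $t_m$.

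**Step 2: $p$ and $k$ odd.** Work stably, and suppose $f\neq0$. Let $X$ be a complex whose cell dimensions lie in one residue class modulo $k+1$. Its attaching maps, projected to the preceding layer of cells, define homomorphisms
$$H_{i+k+1}(X;\mathbb Z_{(p)})\longrightarrow H_i(X;\mathbb Z_{(p)})\otimes\pi_k^s.$$
By cellular approximation these are natural for maps between such complexes with the same residue class.

For suspended smash powers of $C$, the values lie in $H_i\otimes\langle f\rangle$. Applying $\langle f\rangle\to\mathbb Z/p$, $f\mapsto1$, gives an operator $D$ on mod $p$ homology that commutes with $\Psi_*$.

On $\Sigma C^{\wedge m}$, the operator $D$ sends a word to a signed sum of the words obtained by changing one $y$ to $x$. The sign depends only on the degree. Indeed, $x$ and $y$ have the same parity, so a permutation acts on all words with the same Koszul sign. Moreover, permutations commute with $D$ and act transitively on the words of a given degree with one $y$ marked.

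It follows that the word with $x$ exactly in positions $i_1,i_2,i_3$ occurs in $D^2t_m$ with coefficient
$$\pm2(c_{i_1}+c_{i_2}+c_{i_3})\neq0.$$
But $D^2=0$ on the two-cell complex $\Sigma^{r+\ell}C$. This contradiction shows that $f$ is stably trivial. Since $r\geq d_2$, the map $\Sigma^rf$ is in the stable range. It is therefore null, and so is $\Sigma^r(f\wedge1)$.

**Step 3: $p=2$.** Apply $q$ to all factors of $C^{\wedge m}$ except those in positions $i_1,i_2,i_3$. Then $\Psi$ gives a map
$$\Sigma^{r+\ell}C\longrightarrow\Sigma^{r-n}C^{\wedge3}$$
that sends the top class to $c_{i_1}xyy+c_{i_2}yxy+c_{i_3}yyx$.

Let $\sigma$ permute the three factors cyclically. Let $P$ be the mapping telescope of the self-map $1+\sigma+\sigma^2$ of $\Sigma^{r-n}C^{\wedge3}$. This self-map is idempotent in mod $2$ homology. Hence $\widetilde H_*(P)$ has a basis $p_0,p_1,p_2,p_3$, and the canonical map to $P$ sends every word with $i$ letters $y$ to $p_i$.

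Put $s=r+2n$. Give $P$ a minimal cell structure, with cells in dimensions $s+i(k+1)$ for $0\leq i\leq3$. Let $P'$ be its two-cell skeleton.

The composite $\Sigma^{r+\ell}C\to P$ sends the top class to $(c_{i_1}+c_{i_2}+c_{i_3})p_2=p_2$. By Lemma 3.5, the attaching map of the third cell of $P$ factors through $\Sigma^{r+\ell}f$.

Now consider
$$Z_r=\Sigma^{r-n}S^n\wedge C\wedge C\subset\Sigma^{r-n}C^{\wedge3}\longrightarrow P.$$
Make this map cellular and let $g\colon Z_r'\to P'$ be its restriction. The top class of $Z_r$ goes to $p_2$, so $g\circ\zeta$ is a unit multiple of the attaching map just considered. Therefore
$$g\circ\zeta=v\circ\Sigma^{r+\ell}f\quad\text{for some }v\in\pi_{s+k+1}(P').$$
Let $g'\colon Z_r'\to S^{s+k+1}$ be the collapse onto the cell $yx$. By Lemma 3.6, $g'\circ\zeta=\pm\Sigma^{r+\ell}f$.

We have $g_*(xx)=p_0$ and $g_*(xy)=g_*(yx)=p_1$. Consequently
$$(g,g')\colon Z_r'\longrightarrow P'\times S^{s+k+1}$$
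is a homology isomorphism through dimension $2s+k$. It is thus an isomorphism on homotopy groups through dimension $2s+k-1$. This range includes the dimension $s+2k+1$ of $\zeta$, because $s\geq k+2$.

Choose $u\in\pi_{s+k+1}(Z_r')$ mapping to $(v,\pm1)$, with the sign that occurs in $g'\circ\zeta$. Then $\zeta=u\circ\Sigma^{r+\ell}f$, and Lemma 3.7(2) completes the proof. ∎

### 6.4. Proof of Theorem 1.2

Clearly (a) implies (b). The index $4$ is never exceptional, so (b) implies (c) by Proposition 6.3.

Assume (c). The second cell is always periodic. The third is periodic by Theorem 1.1, since $3$ is a unit when $nk$ is odd. Proposition 6.1 now gives (a) by induction.

Integrally, periodicity says that $\beta_m$ vanishes in the cokernel of right composition with $\Sigma^{d_{m-1}}f$. Condition (c) also says that an element of an abelian group vanishes. Both conditions can be checked at each prime, which proves the integral statement.

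The last assertion follows from Proposition 6.3. ∎

## 7. The failure at the prime 3

Localize at $3$. We use the Serre splitting
$$\pi_i(S^4)=\Sigma\pi_{i-1}(S^3)\oplus[\iota,\iota]\circ\pi_i(S^7)$$
and the following facts from Toda [9, Chapter XIII].

- The class $\alpha_1(i)$ is detected by $\mathcal P^1$, and it generates $\pi_{i+3}(S^i)\cong\mathbb Z/3$ for $i\geq5$.
- We have $\pi_9(S^3)=\mathbb Z/3\{\alpha_1(3)\alpha_1(6)\}$ and $\pi_{i+6}(S^i)=0$ for $i\geq5$.
- The group $\pi_{13}(S^3)$ is generated by $\alpha_1(3)\alpha_2(6)$, which is stably trivial.
- The stable bracket $\langle\alpha_1,\alpha_1,\alpha_1\rangle$ consists of a generator $\beta_1^s$ of $\pi_{10}^s$, and $\alpha_1\beta_1^s\neq0$.

In particular, every element of $\pi_{14}(S^4)$ is stably trivial.

**Lemma 7.1.** *On $S^4$ we have $W=\xi\circ\alpha_1(7)$, where $\xi\in\pi_7(S^4)$ stabilizes to $\pm\alpha_1$.*

*Proof.* Let $L=S^4\cup_{[\iota,\iota]}e^8$ be the second stage of the James construction. Then $\pi_{10}(L)=\pi_{11}(S^5)=0$, so the boundary map $\pi_{11}(L,S^4)\to\pi_{10}(S^4)$ is onto. By Proposition 3.2, $\pi_{10}(S^4)$ is generated by $W$ and $[\iota,\iota]\alpha_1(7)$. This group has basis $\alpha_1(4)\alpha_1(7)$ and $[\iota,\iota]\alpha_1(7)$. Hence $W=(\pm\alpha_1(4)+t[\iota,\iota])\circ\alpha_1(7)$ for some $t$. ∎

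**Proof of Theorem 1.3.** Here $n=k=3$, and
$$F^{(3)}=S^4\cup e^{11}\cup e^{18},\qquad G=S^4\cup e^{14}\cup e^{24}\cup\cdots.$$
Use the notation of Section 5, choosing the sign of $\xi$ so that $\Phi|_S=\xi\circ\alpha_1(7)$.

**Step 1: the obstruction class.** Both $14$-cells of $Z'$ are attached by $\pm\alpha_1(10)$, so
$$Z'\simeq(S^{10}\cup_{\alpha_1}e^{14})\vee S^{14}.$$
By the Cartan formula, $\mathcal P^1\mathcal P^1$ is nonzero on $H^{10}(Z;\mathbb Z/3)$. Hence the first component of $\zeta$ is a coextension of $\pm\alpha_1(13)$.

Since $\pi_{13}(S^7)=0$, the map $\alpha_1(7)$ extends to a map $\bar\alpha\colon Z'\to S^7$ that is trivial on the summand $S^{14}$. By the definition of the Toda bracket, $\bar\alpha\zeta$ stabilizes to $\pm\beta_1^s$. Thus
$$\varpi=\xi\bar\alpha\zeta\in\pi_{17}(S^4)$$
stabilizes to $\pm\alpha_1\beta_1^s\neq0$.

The difference $\Phi|_{Z'}-j\xi\bar\alpha\in[Z',F^{(2)}]$ is null on $S$, so it factors through $Z'/S$. The map $\zeta$ is a suspension, and $\beta_3=\pm\Phi\zeta$. Lemma 3.6 therefore gives
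$$\beta_3\equiv\pm j\varpi\pmod{\pi_{14}(F^{(2)})\circ\alpha_1(14)}.$$

**Step 2: the class $j\varpi$ does not factor.** Suppose $j\varpi=u\circ\alpha_1(14)$ with $u\in\pi_{14}(F^{(2)})$.

The map $\widehat\varphi_2\colon S^7\cup_{\alpha_1}e^{11}\to F^{(2)}$ restricts to $\pm j[\iota,\iota]$ and has degree $\pm1$ on the top cell. Let $\tilde\alpha\in\pi_{14}(S^7\cup_{\alpha_1}e^{11})$ be a coextension of $\alpha_1(10)$. Then $q_2\widehat\varphi_2\tilde\alpha$ generates $\pi_{14}(S^{11})$. Hence
$$u=t\,\widehat\varphi_2\tilde\alpha+j_3u'\quad\text{for some integer }t\text{ and some }u'\in\pi_{14}(G).$$
Since $\alpha_1(10)\alpha_1(13)=0$, the class $\tilde\alpha\circ\alpha_1(14)$ comes from $\pi_{17}(S^7)$. So for some $v\in\pi_{17}(S^7)$ the element
$$j'\varpi-j'[\iota,\iota]v-u'\circ\alpha_1(14)\in\pi_{17}(G)$$
is killed by $j_3$. As $\pi_{18}(S^{11})$ consists of suspensions, Proposition 3.1 shows that this element equals $j'\beta_2v'$ for some $v'\in\pi_{17}(S^{10})$.

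The $14$-cell of $G$ is attached by
$$[\iota,\beta_2]=\pm W\circ\alpha_1(10)=\pm\xi\circ\alpha_1(7)\alpha_1(10)=0.$$
So there is a retraction $\varrho\colon G^{(2)}\to S^4$. Applying it gives
$$\varpi=[\iota,\iota]v+\beta_2v'+(\varrho u')\circ\alpha_1(14).$$
The first two terms are stably trivial, because $[\iota,\iota]$ and $\beta_2$ are Whitehead products. The third is stably trivial, because $\varrho u'\in\pi_{14}(S^4)$. This contradicts Step 1. ∎

## 8. Applications and examples

**Corollary 8.1 (Odd primes).** *Localize at an odd prime $p$.*

1. *If $k$ is even, all cells after the first are periodic.*
2. *If $k$ is odd, $p\geq5$ and $f$ is stably essential, then exactly the second and third cells are periodic.*

*Proof.* Part (1) follows from Lemma 3.7(3) and Theorem 1.2. Part (2) follows from Theorem 1.1 and Proposition 6.3. ∎

**Corollary 8.2 (The prime 2).** *Localize at $2$.*

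1. *If $f$ is detected by $Sq^{k+1}$, then exactly the second and third cells are periodic. This applies to the degree $2$ map and to the Hopf maps $\eta,\nu,\sigma$ and all their suspensions.*
2. *If $k=2$ or $k=6$, all cells after the first are periodic. This also holds integrally.*

*Proof.* (1) The operation $Sq^{2k+2}$ is nonzero on the bottom class of $C\wedge C$, and zero on that of $\Sigma^nC\vee\Sigma^\ell C$. So $f\wedge1_C$ is stably essential. Apply Theorems 1.1 and 1.2.

(2) Since $k\leq4n-1$, the Freudenthal theorem shows that (c) may be checked stably. Take $r$ large. The boundary of $w$ in $\pi_*(S)$ is
$$\pm\bigl(1+(-1)^{\ell+n}\bigr)\Sigma^{r+n}f=0.$$
So $w$ lifts to some $u\in\pi_{r+n+\ell}(Z_r')$. By Lemma 3.6, $\zeta\mp u\circ\Sigma^{r+\ell}f$ comes from the stable stem $\pi_{2k+1}^s$ on the bottom sphere. The groups $\pi_5^s$ and $\pi_{13}^s$ vanish at $2$ [9]. Lemma 3.7(2) now gives (c). The odd primes are covered by Corollary 8.1. ∎

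When $\beta_2$ vanishes, the three-cell skeleton can be written down with no choice of null-homotopy.

**Corollary 8.3.** *Work integrally, with $k\geq1$ and $[\iota,\Sigma f]=0$. Let $i_1,i_2$ be the inclusions for any splitting $F^{(2)}\simeq S^{n+1}\vee S^{2n+k+2}$. Then*
$$\beta_3=\pm[i_1,i_2]\circ\Sigma^{2n+k+2}f.$$

*Proof.* Let $\varphi\colon S^{d_2-1}\to K$ be adjoint to $i_2$. By (4.2), the map $\widehat{\langle\varphi\rangle}\colon\Sigma^{d_2}C\to F$ has degree $\pm1$ on the top cell. On the bottom sphere it is $\pm[i_1,i_2]\in\pi_N(F)=\pi_N(F^{(2)})$. Apply Lemma 3.5. ∎

Take for instance $\Sigma\mathbb CP^2$, which the cup product hypothesis of [12] excludes. Since $S^3$ is an H-space, Corollary 8.3 gives the integral description
$$F^{(3)}\simeq(S^3\vee S^7)\cup_{[i_1,i_2]\circ\eta_9}e^{11}.$$
By Corollary 8.2, none of the later cells $e^{15},e^{19},\dots$ is attached by a map of the form $\gamma\circ\eta$.
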